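# Green function rigidity for all GJMS operators in odd dimensions and for the Paneitz operator in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Shi conjectured that a closed hypersurface of $\mathbb R^{n+1}$ is round if, for a single pole, the Green function of a GJMS operator is the same function of the extrinsic distance as on the sphere. We prove this in every odd dimension, for operators of every order, in arbitrary codimension, and with no positivity assumption. We also prove it for the Paneitz operator in the critical dimension four. In all remaining cases we show that a non-round hypersurface has at most finitely many such poles. No positive mass theorem is used.

## 1. Introduction

Throughout, $M^n\subset\mathbb R^N$, $n\ge2$, is a smooth closed connected embedded submanifold with induced metric $g$ and position vector $X$. Let $P=P_g$ be the GJMS operator of order $2k$ [GJMS], where $k\geq1$, and $2k\le n$ if $n$ is even. Its Green function solves $PG=\delta_q$ if $2k\ne n$, and $PG=\delta_q-1/\operatorname{Vol}M$ if $2k=n$. On a round sphere [CS, Theorem 1],
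$$G=c_{n,k}|X-q|^{2k-n}\quad(2k\neq n),\qquad G=-c_n\log|X-q|+\mathrm{const}\quad(2k=n),\tag{1}$$
with explicit constants $c_{n,k}\ne0$ and $c_n>0$.

**Conjecture** (Chen–Shi [CS]). *If $N=n+1$ and the Green function has the form (1) for some $q\in M$, then $M$ is a round sphere.*

### Previous results

- Chen and Shi [CS] proved the case $k=1$, $n=3,4,5$. For $k=1,2$ they proved rigidity when (1) holds for *every* $q$.
- Chen, Gan and Shi [CGS] proved the case $k=1$, $n\geq3$. Assuming that the Yamabe constant is positive, they also proved the case $k=2$, $n\ge5$, $n\notin\{10,14,18,\dots\}$. Under the same assumption they showed for $k=2$, $n=3$ that $M$ is conformal to a sphere. They leave the cases $k=2$, $n=3,4$ open.
- Lai and Zhang [LZ] proved the case $n=2$.

To my knowledge, no case with $k\ge3$ was known, even assuming (1) for every $q$.

### New results

Put $\rho=|X-q|^2$. Call $q$ a *distance pole* if, on $M\setminus\{q\}$,
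$$P\rho^{k-n/2}=0\quad(2k\ne n),\qquad P\log\rho=c:=\frac{2}{c_n\operatorname{Vol}M}>0\quad(2k=n).\tag{2}$$
Clearly (1) implies (2). We never assume that $P$ is invertible.

**Theorem A.** *Let $n\ge3$ be odd, and let $k\ge1$ and $N>n$ be arbitrary. If $M^n\subset\mathbb R^N$ has a distance pole, then $M$ is a round $n$-sphere.*

**Theorem B.** *If $M^4\subset\mathbb R^5$ has a distance pole for the Paneitz operator ($k=2$), then $M$ is a round sphere.*

**Theorem C.** *Let $n$ be even and $1\le k\le n/2$. If $M^n\subset\mathbb R^{n+1}$ has infinitely many distance poles, then $M$ is a round sphere.*

Together with the known results for $k=1$, this proves the conjecture **for all odd $n$ and for all $n\le5$**. For even $n\ge6$ and $k\ge2$ we do not settle the one-pole conjecture. In that range Theorem C extends the every-pole theorem of [CS] to all orders and to any infinite set of poles.

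The parity assumption in Theorem A is sharp.

**Example.** The Veronese map $X(\omega)=\omega\omega^T/\sqrt2$, $\omega\in S^n$, embeds $\mathbb{RP}^n$ isometrically, and
$$|X(\omega)-X(\omega')|^2=1-(\omega\cdot\omega')^2=\tfrac14|\omega-\omega'|^2|\omega+\omega'|^2 .$$
The Green function of $\mathbb{RP}^n$ is the sum of the spherical Green functions with poles $\pm\omega'$. Since $|\omega-\omega'|^2+|\omega+\omega'|^2=4$, it has the form (1) at every point when $2k=n-2$ or $2k=n$. So the analogue of Theorem A fails in every even dimension.

### Method

As in [CS], we invert $M$ at the pole. As in [CGS], we study the order of contact of $M$ with a sphere. The spherical average (9) below and the use of divisibility by $|x|^2$ also appear in [CGS]. The main new ingredient is Proposition 2, a unique continuation theorem for graphs with vanishing $Q$-curvature, which replaces the positive mass theorem. The linearization of this equation at a plane is zero, so we use the positivity of its averaged quadratic part instead. The proof of Theorem B first establishes rotational symmetry and then analyses an ODE. This is also the scheme of [LZ], but our proof of symmetry does not use moving planes.

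### Notation and standard facts

We write $|v|_J=\sum_{j\le J}|D^jv|$. We write $v=O_*(|x|^a)$ if $D^jv=O(|x|^{a-j})$ for all $j$. A function is *flat* at a point if its Taylor series there is zero. On a fixed ball or annulus in $\mathbb R^n$, Sobolev embedding and interpolation give
$$\|v\|_{C^J}\le C\|v\|_{H^{J+n}}\le C\|v\|_{L^2}^{3/4}\|v\|_{C^{4(J+n)}}^{1/4}.\tag{3}$$

The $Q$-curvature $Q_g$ of order $2k$ is a universal linear combination of complete contractions of covariant derivatives of the curvature tensor, and $Q_{a^2g}=a^{-2k}Q_g$ for constants $a>0$ [GJMS, Br, FG]. For $\hat g=e^{2w}g$,
$$\begin{aligned}
P_ge^{(n/2-k)w}&=(\tfrac n2-k)\,e^{(n/2+k)w}Q_{\hat g}&&(2k\ne n),\\
P_gw+Q_g&=e^{nw}Q_{\hat g},\qquad P_{\hat g}=e^{-nw}P_g&&(2k=n).
\end{aligned}\tag{4}$$
Moreover,
$$Q_g=\tfrac1{2(n-1)}(-\Delta_g)^{k-1}R_g+\text{terms at least quadratic in the curvature}.\tag{5}$$
Indeed, the Bianchi identities reduce the linear terms to a multiple of $\Delta_g^{k-1}R_g$, and linearizing (4) at the flat metric gives the coefficient.

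## 2. Graphs with vanishing $Q$-curvature

Let $u$ be a smooth $\mathbb R^{N-n}$-valued function on a domain in $\mathbb R^n$. Its graph has metric $\delta+h$, where $h_{ij}=\partial_iu\cdot\partial_ju$. Let
$$\Lambda(u)=\partial_i\partial_jh_{ij}-\Delta h_{ii}$$
be the part of the scalar curvature that is linear in $h$. Since $Q$ is a smooth function of the $2k$-jet of the metric, (5) and Taylor's formula give
$$Q_{\delta+h}=\tfrac1{2(n-1)}(-\Delta)^{k-1}\Lambda(u)+E,\qquad|E|\le C|h|_{2k}^2.\tag{6}$$
Here $C$ depends only on $n$, $k$ and an upper bound for $|h|_{2k}$. By scaling, if $h=O_*(|y|^{-a})$ at infinity with $a>0$, then $E=O(|y|^{-2a-2k})$.

A bar denotes the mean over the sphere $|y|=r$. This operation commutes with $\Delta$. Put
$$a_1(r)=\overline{|\partial_ru|^2}\ge0,\qquad a_2(r)=\overline{|\nabla u|^2-|\partial_ru|^2}\ge0 .$$

**Lemma 1.** $\ r^{n-1}\overline{\Lambda(u)}=\big(r^{n-2}[(n-1)a_1-(ra_2)']\big)'$.

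*Proof.* Let $w(r)$ be a test function supported in an annulus. Then $\int\Lambda(u)w\,dy=\int(w_{ij}-\delta_{ij}\Delta w)h_{ij}\,dy$. Hence
$$\begin{aligned}\int\overline{\Lambda(u)}\,w\,r^{n-1}dr&=-\int\Big[(n-1)\frac{w'}ra_1+\Big(w''+(n-2)\frac{w'}r\Big)a_2\Big]r^{n-1}dr\\&=-\int w'\,r^{n-2}\big[(n-1)a_1-(ra_2)'\big]dr.\qquad\square\end{aligned}$$

**Proposition 2.** *Let $u$ be smooth on $\{|y|\ge r_1\}$, where $r_1>0$. Suppose that $\nabla u=O_*(|y|^{-a})$ for every $a$, and that the graph of $u$ has $Q=0$. Then $u$ is constant.*

*Proof.* Scale so that $r_1=1$. Put $L=n+2k$ and
$$\Theta(r)=\sup_{|y|\ge r}|y|^L|\nabla u|_{2k}(y).$$
This function is continuous on $[1,\infty)$ and tends to $0$. Below, $t\ge r\ge1$, and the constants may depend on $u$ but not on $r$ or $t$.

Since $h$ is quadratic in $\nabla u$, (6) gives
$$\big|\Delta^{k-1}\overline{\Lambda(u)}(t)\big|\le C\,\Theta(r)^4\,t^{-4L}.$$
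Define
$$\Phi(t)=(n-1)\int_t^\infty a_1(s)\,ds+t\,a_2(t).$$
By Lemma 1, $\overline{\Lambda(u)}=-t^{1-n}(t^{n-2}\Phi')'$. On radial functions $\Delta=t^{1-n}\partial_t\,t^{n-1}\partial_t$. All functions involved decay rapidly, so $2k$ integrations from infinity give
$$\Phi(t)\le C\,\Theta(r)^4\,t^{2k+1-4L}.$$

Let $v(z)=(\nabla u)(tz)$ on the annulus $1\le|z|\le2$. Both terms of $\Phi$ are nonnegative, so
$$\|v\|_{L^2}^2\le\frac Ct\int_t^{2t}(a_1+a_2)\,ds\le C\,\Theta(r)^4\,t^{2k-4L}.$$
Every $C^J$ norm of $v$ is bounded uniformly in $t$. By (3),
$$\|v\|_{C^{2k}}\le C\,\Theta(r)^{3/2}\,t^{3(k-2L)/4}\le C\,\Theta(r)^{3/2}\,t^{-L}.$$
Since $t\ge1$, the same bound holds for $|\nabla u|_{2k}$ on $|y|=t$. Taking the supremum over $t\ge r$ gives
$$\Theta(r)\le C\,\Theta(r)^{3/2}\qquad\text{for all }r\ge1.$$
Thus $\Theta$ takes no value in $(0,C^{-2})$. Being continuous with limit $0$, it vanishes identically. $\square$

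## 3. Proof of Theorem A

Place the pole at $q=0$. Near $0$, write $M$ as a graph $z=f(x)$, $x\in\mathbb R^n$, with $f(0)=0$ and $Df(0)=0$. Then $\rho=|x|^2+|f|^2$. Set
$$b=\frac{\Delta f(0)}{2n},\qquad F=f-b\rho .$$
Let $m\in\{2,3,\dots,\infty\}$ be the vanishing order of $F$ at $0$. If $m<\infty$, let $p$ be the leading homogeneous Taylor polynomial of $F$. If $m=2$, then $p$ is harmonic by the choice of $b$.

The set $\mathcal S=\{z=b(|x|^2+|z|^2)\}$ is a round $n$-sphere, or an $n$-plane if $b=0$. Near $0$ it is the graph of a function $f_0$, and
$$F=(f-f_0)-b\,\langle f+f_0,f-f_0\rangle.$$
So $f-f_0$ also has order $m$ and leading term $p$. This notation is used for the rest of the paper.

Let $\Sigma$ be the image of $M\setminus\{0\}$ under $X\mapsto X/|X|^2$. It is an embedded submanifold and a closed subset of $\mathbb R^N$, it does not contain $0$, and its metric is $\hat g=\rho^{-2}g$. By (4), condition (2) says
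$$Q_{\hat g}=0\quad(2k\ne n),\qquad Q_g-c=\rho^{-n}Q_{\hat g}\quad(2k=n).\tag{7}$$

The end of $\Sigma$ is parametrized by $(y,u)=(x/\rho,\ b+F/\rho)$. We have
$$\xi:=y/|y|^2=x\,(1+|f|^2/|x|^2)=x+O_*(|x|^3).$$
This map is invertible near $0$, with $x=\xi+O_*(|\xi|^3)$. Hence the end is the graph of a function $u(y)$ over the exterior of a ball. If $m=\infty$, then $u-b=O_*(|y|^{-a})$ for all $a$. If $m<\infty$, then
$$u=b+u_0+O_*(|y|^{1-m}),\qquad u_0(y)=|y|^{2-m}p(y/|y|).\tag{8}$$

**Proposition 3.** *Let $2k\ne n$, with $n$ of either parity, and let $0$ be a distance pole.*

1. *If $m<\infty$, then $n\in\{2m,2m+2,\dots,2m+2k-2\}$.*
2. *If $m=\infty$, then $M$ is a round sphere.*

*Proof.* (1) The function $\Delta^{k-1}\Lambda(u_0)$ is homogeneous of degree $2-2m-2k$. By (8), all other contributions to (6) decay faster; in particular $E=O(|y|^{4-4m-2k})$. So $Q_{\hat g}=0$ forces $\Delta^{k-1}\Lambda(u_0)=0$. Lemma 1 gives
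$$\overline{\Lambda(u_0)}=(n-2m)\,\Gamma\,r^{-2m},\qquad\Gamma=\frac1{|S^{n-1}|}\int_{S^{n-1}}\Big((n-1)(m-2)^2|p|^2+(2m-3)|\nabla_{S^{n-1}}p|^2\Big).\tag{9}$$
Here $\Gamma>0$. This is clear for $m\geq 3$. For $m=2$ it holds because a nonzero harmonic quadratic form is not constant on the unit sphere. Applying $\Delta^{k-1}$ to (9), we obtain
$$(n-2m)\prod_{j=0}^{k-2}(2m+2j)(2m+2j+2-n)=0,$$
which is the claim.

(2) By Proposition 2, $\Sigma$ contains $\{|y|>r\}\times\{b\}$ for some $r>0$. Let $r_*$ be the infimum of such $r$, and suppose $r_*>0$.

Since $\Sigma$ is closed, it contains $\{|y|\ge r_*\}\times\{b\}$. By continuity it is tangent to $\mathbb R^n\times\{b\}$ along this set. Since $\Sigma$ is embedded, a neighbourhood in $\Sigma$ of the compact set $\{|y|=r_*\}\times\{b\}$ is a smooth graph over an annulus $r_*-\varepsilon\le|y|\le r_*+\varepsilon$, and the graph function equals $b$ for $|y|\ge r_*$. Extend this function by $b$ to all $|y|\ge r_*$. By Proposition 2 it is constant, which contradicts the definition of $r_*$.

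So $r_*=0$ and $\mathbb R^n\times\{b\}\subset\Sigma$. In particular $b\ne0$. Inverting back, $M$ contains the round sphere $\mathcal S$, and $M=\mathcal S$ by connectedness. $\square$

If $n$ is odd, part 1 forces $m=\infty$, and part 2 proves **Theorem A**. $\square$

## 4. Infinite contact in the critical case

From now on $N=n+1$. Let $\nu$ be the unit normal which near $0$ equals $(-\nabla f,1)/W$, where $W=\sqrt{1+|\nabla f|^2}$. Let $A=-d\nu$ and $H=\operatorname{tr}A$. Put
$$\eta=\langle X,\nu\rangle,\qquad\lambda=-2\eta/\rho,\qquad B=A-\lambda I .$$
Then
$$|\nabla\rho|_g^2=4(\rho-\eta^2),\qquad\Delta_g\rho=2n+2\eta H,\qquad\eta=(f-x\cdot\nabla f)/W\ \text{ near }0.\tag{10}$$
By the conformal transformation law for the second fundamental form, the shape operator of $\Sigma$ is, up to sign, $\rho B=\rho A+2\eta I$. This tensor vanishes identically for $\mathcal S$.

**Lemma 4.** *Let $\varphi$ be smooth on the closed ball $\{|x|\le r_1\}\subset\mathbb R^n$ and flat at $0$. Suppose that, for some $C,J,L$,*
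$$|\Delta^k\varphi|\le C|\varphi|+C|x|^{-L}|\varphi|_J^2 .$$
*Then $\varphi=0$.*

*Proof.* Let $Y(r)=\|\varphi\|_{L^2(|x|<r)}$. Apply (3) to $\varphi(r\,\cdot)$ on the unit ball. By flatness, the last factor in (3) is $O(r^a)$ for every $a$. Hence $|x|^{-L}|\varphi|_J^2(x)\le CY(|x|)^{3/2}$, and so
$$|\Delta^k\varphi(x)|\le C|\varphi(x)|+CY(|x|).\tag{11}$$

We use a classical Carleman estimate. Let $\|\cdot\|_*$ be the norm of $L^2(|x|^{-n}dx)$, and let $\tau\in\mathbb N+\frac12$. The operator $|x|^{2-\tau}\Delta|x|^\tau$ acts on $|x|^{is}$ times a spherical harmonic of degree $l$ as multiplication by
$$(\tau+is-l)(\tau+is+l+n-2).$$
This number has modulus at least $\tau/2$. Apply Plancherel's theorem with the parameters $\tau,\tau-2,\dots,\tau-2k+2$. For large $\tau$ we get
$$\||x|^{-\tau}v\|_*\le C\tau^{-k}\||x|^{2k-\tau}\Delta^kv\|_* .$$
This holds for $v\in C_c^\infty(\mathbb R^n\setminus\{0\})$, and by approximation for compactly supported $v$ flat at $0$.

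Fix $r_2<r_1$, and take $v=\chi\varphi$, where $\chi$ is a cutoff equal to $1$ on $|x|\le r_2$. Let $I_\tau$ be the $*$-norm of $|x|^{-\tau}\varphi$ over $|x|<r_2$. For $r\le r_2$ we have $Y(r)\le r^{\tau+n/2}I_\tau$. So (11) gives
$$I_\tau\le C\tau^{-k}(I_\tau+r_2^{-\tau}).$$
Thus $r_2^\tau I_\tau\le1$ for large $\tau$. Letting $\tau\to\infty$ shows that $\varphi=0$ on $|x|<r_2$. $\square$

**Proposition 5.** *Let $2k=n$. If $0$ is a distance pole with $m=\infty$, then $M$ is a round sphere.*

*Proof.* By (6), $Q_{\hat g}$ decays faster than any power along the end of $\Sigma$. So (7) gives $Q_g(0)=c>0$. Since $M$ and $\mathcal S$ agree to infinite order at $0$, the $Q$-curvature of $\mathcal S$ is $c$. Hence $\mathcal S$ is a sphere. Scale it to have radius $1$, and denote its metric by $g_0$.

Use stereographic coordinates $x$ on $\mathcal S$ with the pole at $x=0$. Suppose that a piece of $M$ containing $0$ is the outward normal graph of a function $\varphi$, with $|\varphi|\le\frac12$, over the cap $\{|x|\le r_1\}$. Then $\varphi$ is flat at $0$, $\rho$ is comparable to $|x|^2$, and $g=(1+\varphi)^2g_0+d\varphi^2$. To first order in $\varphi$ this is a conformal change, so (4) gives
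$$Q_g-c=P_{g_0}\varphi-nc\,\varphi+O(|\varphi|_{n+1}^2).$$

The tensor $\rho B$ is a smooth function of the point and the $2$-jet of $\varphi$, and it vanishes when this jet is zero. Hence $|\rho B|_j\le C|\varphi|_{j+2}$. By the Gauss equation for $\Sigma$, every term of $Q_{\hat g}$ contains at least two factors that are $\hat g$-covariant derivatives of $\rho B$ of order between $0$ and $n-2$. Passing from $\hat g$ to $g$ costs only finitely many powers of $\rho^{-1}$. Therefore
$$|\rho^{-n}Q_{\hat g}|\le C|x|^{-L}|\varphi|_{n+1}^2$$
for some $L$. Finally, $P_{g_0}$ is a positive smooth multiple of $(-\Delta)^k$. By (7), Lemma 4 applies, and $\varphi=0$.

Thus $M$ contains a cap of $\mathcal S$ centred at $0$. Whenever $M$ contains a closed cap $\{|x|\le r_*\}$, it is tangent to $\mathcal S$ along it. A piece of $M$ is then a small normal graph over a slightly larger cap, and by the above $M$ contains that larger cap. As $M$ is closed, it follows that $\mathcal S\subset M$, so $M=\mathcal S$. $\square$

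## 5. Proof of Theorem C

Let $n$ be even and $2k\le n$. Divisibility statements refer to Taylor series at $0$, in the unique factorization domain $\mathbb R[[x]]$. The form $|x|^2$ is irreducible over $\mathbb R$. Hence $|x|^2$ and $\rho$, whose lowest-order term is $|x|^2$, are prime in $\mathbb R[[x]]$.

**Lemma 6.** *If $0$ is a distance pole, then $|x|^2$ divides $f$. In particular $m\ge3$.*

*Proof.* Let $G(\rho)$ be $\rho^{k-n/2}$ or $\log\rho$, as in (2). By the chain rule,
$$P\,G(\rho)=\sum_{j=0}^{2k}e_j\,G^{(j)}(\rho)$$
with $e_j$ smooth on $M$ and $e_{2k}=(-1)^k|\nabla\rho|_g^{2k}$. In the critical case $e_0=P1=0$. In all cases $G^{(2k)}(\rho)$ is a nonzero multiple of $\rho^{-k-n/2}$. Multiplying (2) by $\rho^{k+n/2}$ shows that $\rho$ divides $|\nabla\rho|_g^{2k}$. By (10) and primality, $\rho$ divides $\eta$.

Let $f_j$ be the homogeneous parts of $f$. We have shown that, for some power series $a$,
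$$\sum_{j\ge2}(1-j)f_j=(|x|^2+f^2)\,a .$$
The part of degree $j$ of $f^2a$ lies in the ideal generated by the $f_i$ with $i<j$. By induction, $|x|^2$ divides every $f_j$. In particular $f_2=b|x|^2$, so $m\ge3$. $\square$

Lemma 6 has a coordinate-free consequence. Let $q$ be a distance pole, and let $\Psi$ be a smooth function near $q$ in $\mathbb R^{n+1}$ that vanishes on $M$. Then
$$D^j\Psi(q)[V,\dots,V]=0\quad\text{for all $j$ and all }V\in T_qM\otimes\mathbb C\text{ with }V\cdot V=0,\tag{12}$$
where the dot product is complex bilinear. Indeed, in coordinates adapted to $q$, $\Psi$ is a smooth multiple of $z-f(x)$. The Taylor series of $z-f(x)$ vanishes on the line $\mathbb CV$ by Lemma 6.

*Proof of Theorem C.* Suppose that $M$ is not round and has infinitely many distance poles. Choose distance poles $q_i\to q$ with $q_i\ne q$. Equation (2) passes to the limit, so $q$ is a distance pole. Place it at $0$. By Propositions 3 and 5 and Lemma 6, $3\le m<\infty$.

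Write $q_i=(x_i,f(x_i))$. After passing to a subsequence and rotating, $x_i/|x_i|\to\mathbf e_1$. Let $v\in\mathbb C^n$ satisfy $v\cdot v=0$, and put $v_i=g(x_i)^{-1/2}v$. Then $v_i\to v$, and $V_i=(v_i,Df(x_i)v_i)$ is a complex tangent vector at $q_i$ with $V_i\cdot V_i=0$.

Apply (12) at $q_i$ to $\Psi=z-b(|x|^2+z^2)-F(x)$. This gives
$$D^jF(x_i)[v_i,\dots,v_i]=0\qquad(j\ge2).$$
For $2\le j\le m$, divide by $|x_i|^{m-j}$ and let $i\to\infty$. We obtain $D^jp(\mathbf e_1)[v,\dots,v]=0$. By homogeneity,
$$p(\zeta\mathbf e_1+sv)=\zeta^mp(\mathbf e_1)+s\,\zeta^{m-1}Dp(\mathbf e_1)v\qquad(\zeta,s\in\mathbb C).$$

Take $v=(-\mathrm i,\omega)$, where $\omega\in\mathbb R^{n-1}$ is a unit vector. Take $s$ real and $\zeta=1+\mathrm is$. With the real numbers $\alpha=p(\mathbf e_1)$ and $\beta=Dp(\mathbf e_1)(0,\omega)$, we get
$$p(1,s\omega)=\alpha\big[(1+\mathrm is)^m-\mathrm ims(1+\mathrm is)^{m-1}\big]+\beta s(1+\mathrm is)^{m-1}.$$
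The left side is real. The imaginary part of the right side is
$$(m-1)\beta s^2+2\binom m3\alpha s^3+O(s^4).$$
Since $m\ge3$, we conclude that $\alpha=\beta=0$. So $p(1,s\omega)=0$ for all $s$ and $\omega$, and $p=0$. This is a contradiction. $\square$

## 6. Proof of Theorem B

Let $n=4$ and $k=2$, and let $0$ be a distance pole. Suppose that $M$ is not round. Then $m<\infty$ by Proposition 5. We derive a contradiction in four steps.

Here $Q_g=-\frac16\Delta_gR_g+\frac16R_g^2-\frac12|\mathrm{Ric}|^2$. By the Gauss equation, $Q_g=-\frac16\Delta_gR_g+\mathfrak q(A)$, where $\mathfrak q$ is an invariant homogeneous quartic polynomial with $\mathfrak q(I)=6$.

Put $\Xi=(\operatorname{tr}B)^2-\operatorname{tr}B^2$. Then $R_{\hat g}=\rho^2\Xi$ and $\Delta_{\hat g}=\rho^4\operatorname{div}_g(\rho^{-2}\nabla\,\cdot)$. So (4) yields the following identity, valid for any hypersurface away from the origin:
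$$P\log\rho=Q_g-Z,\qquad Z:=\rho^{-4}Q_{\hat g}=-\tfrac16\Delta_g\Xi-\tfrac13\operatorname{div}_g(\Xi\,\nabla\log\rho)+\mathfrak q(B).\tag{13}$$
From (10) we also have
$$\Delta_g\log\rho=4/\rho-\lambda H+\lambda^2.\tag{14}$$

We will twice use the following fact.

> $(*)$ A biharmonic polynomial divisible by $|x|^4$ is zero.

To see this, decompose the polynomial into terms $|x|^{2j}Y_l$ with $j\ge2$ and $Y_l$ harmonic and homogeneous of degree $l$. Then use $\Delta(|x|^{2j}Y_l)=4j(j+l+1)|x|^{2j-2}Y_l$.

### Step 1. The Taylor series at the pole

By Lemma 6 and Borel's lemma, $f=|x|^2\psi$ with $\psi$ smooth, since a flat function divided by $|x|^2$ is smooth. Put $e=x\cdot\nabla\psi$. Then
$$\rho=|x|^2(1+|x|^2\psi^2),\qquad\lambda=\frac{2(\psi+e)}{W(1+|x|^2\psi^2)} .$$
So $\lambda$, $B$ and $\Xi$ are smooth at $0$. Write $\equiv$ for congruence modulo the ideal $(\rho)=(|x|^2)$.

Since $Z=Q_g-c$ is smooth, (13) shows that $\operatorname{div}_g(\Xi\nabla\log\rho)$ is smooth. Multiplying it by $\rho$ and using (14) gives
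$$\langle\nabla\rho,\nabla\Xi\rangle_g+4\Xi\equiv0 .$$
The operator $\langle\nabla\rho,\nabla\,\cdot\rangle_g+4$ preserves the ideal, because $|\nabla\rho|_g^2\equiv0$. It multiplies a homogeneous polynomial of degree $j$ by $2j+4$, up to terms of higher degree. So $\Xi$ can have no lowest homogeneous part that is not divisible by $|x|^2$. That is, $\Xi\equiv0$.

We now compute $\Xi$ modulo the ideal. We have $\nabla f\equiv2\psi x$ and $W\equiv1$. Hence
$$g^{\pm1}\equiv I\pm4\psi^2xx^T,\qquad gA=D^2f/W\equiv2\psi I+2(x\nabla\psi^T+\nabla\psi\,x^T),\qquad\lambda\equiv2(\psi+e).$$
It follows that
$$gB\equiv-2eI+x\zeta^T+\zeta x^T,\qquad\zeta=2\nabla\psi-2\lambda\psi^2x,\qquad x\cdot\zeta\equiv2e .$$
Thus $x^TgB\equiv0$, and so $B\equiv gB$. This gives $\operatorname{tr}B\equiv-4e$ and $\operatorname{tr}B^2\equiv8e^2$, hence $\Xi\equiv8e^2$. By primality $e\equiv0$, that is, $\psi\equiv\psi(0)=b$. Therefore
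$$|x|^4\ \text{ divides }\ f-b|x|^2 .\tag{15}$$

In particular $|x|^4$ divides $F$ and $p$, and $m\ge4$. Comparing $f$ with $f_0$ gives $\rho B=O_*(|x|^m)$. So $B=O_*(|x|^{m-2})$, and
$$Q_g-c=Z=O(|x|^{2m-6}).$$
Thus $Q_g(0)=c>0$. If $b=0$, then $A=O_*(|x|^2)$ and $Q_g(0)=0$, which is impossible. After a reflection and a scaling we may assume $b=\frac12$. Then $\mathcal S$ is a unit sphere and $\lambda(0)=1$.

Now $A=I+D^2p+O_*(|x|^{m-1})$, so $R_g=12+6\Delta p+O_*(|x|^{m-1})$. Hence $Q_g=6-\Delta^2p+O(|x|^{m-3})$, and
$$6-c-\Delta^2p=O(|x|^{m-3}).$$
By $(*)$, $\Delta^2p$ is a nonzero homogeneous polynomial of degree $m-4$. Therefore
$$m=4\qquad\text{and}\qquad c\ne6.\tag{16}$$

### Step 2. Rotational symmetry

Regard $P\log\rho=c$ as a differential equation for $f$. The operator $P-\Delta_g^2$ has order two, and its coefficients involve at most three derivatives of $f$. So by (14), fourth derivatives of $f$ enter the equation only through the term
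$$-\lambda W^{-1}g^{ij}g^{rs}f_{ijrs}.\tag{17}$$
The equation is invariant under rotations of $x$. Hence each $\varphi=x_i\partial_jf-x_j\partial_if$ solves the linearized equation for $x\neq0$.

We estimate the coefficients of the linearization using (13). Say that a linear differential operator has *type $s$* if the coefficient of each $D^\alpha$ is $O_*(|x|^{|\alpha|+s})$. Composing with a derivative lowers the type by one. The linearizations of $g$, $\eta$ and $\log\rho$ have type $0$. Those of $A$, $\lambda$ and $B$ have type $-2$. Since $B=O_*(|x|^2)$, the linearization of $\Xi$ has type $0$, and that of $Z$ has type $-2$. The linearization of $Q_g$ has smooth coefficients. Together with (17) and $\lambda(0)=1$, this gives, near $0$,
$$|\Delta_g^2\varphi|\le C\sum_{j=0}^3|x|^{j-3}|D^j\varphi| .\tag{18}$$

If $\varphi$ had a nonzero leading Taylor polynomial, that polynomial would be biharmonic by (18) and divisible by $|x|^4$ by (15). This contradicts $(*)$. So $\varphi$ is flat at $0$.

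Let $d$ be the $g$-distance from $0$, and put $w=d\,e^{-\sqrt d}$. We use the Carleman estimate [Ba, Theorem 2.1], with $\varepsilon=\frac12$ and zero potential. It states that, for all large $\tau$ and all smooth $v$ compactly supported in a fixed small punctured ball about $0$,
$$\tau^{3/2}\|w^{1/4-\tau}v\|_{L^2}\le C\|w^{2-\tau}\Delta_gv\|_{L^2}.$$
Applying it twice, with shifted parameters, gives
$$\tau^3\|w^{-\tau}v\|_{L^2}\le C\|w^{7/2-\tau}\Delta_g^2v\|_{L^2}.$$
On a ball of radius $d(x)/\tau$ about $x$, the weight $w^{-\tau}$ varies by a bounded factor. Sum the interior elliptic estimates for $\Delta_g^2$ over a cover by such balls with bounded overlap. For $j\le3$ this gives
$$\|w^{j-\tau}D^jv\|_{L^2}\le C\tau^j\|w^{-\tau}v\|_{L^2}+C\tau^{j-4}\|w^{4-\tau}\Delta_g^2v\|_{L^2}.$$
Consequently
$$\sum_{j=0}^3\|w^{j-\tau}D^jv\|_{L^2}\le C\|w^{7/2-\tau}\Delta_g^2v\|_{L^2}.\tag{19}$$

By approximation, (19) applies to $v=\chi\varphi$, where $\chi$ is a cutoff equal to $1$ near $0$. By (18),
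$$w^{7/2}|\Delta_g^2\varphi|\le Cw^{1/2}\sum_{j\le3}w^j|D^j\varphi|.$$
So for a small $\delta$ independent of $\tau$, the contribution of $\{d<\delta\}$ to the right side of (19) can be absorbed into the left side. This leaves $\|w^{-\tau}\varphi\|_{L^2(d<\delta)}\le Cw(\delta)^{-\tau}$. Letting $\tau\to\infty$ gives $\varphi=0$ near $0$. Thus $f$ is radial near $0$.

Let $U$ be the component of $\{\lambda\ne0\}\subset M$ containing $0$. Formula (17) holds in any local graph coordinates. So on $U\setminus\{0\}$ the equation is elliptic and analytic. Smooth solutions of analytic elliptic equations are analytic [Mo]. Hence $U\setminus\{0\}$ is a connected real-analytic hypersurface.

The normal components of the infinitesimal rotations about the $z$-axis vanish near $0$, hence on all of $U$. The flows of these fields preserve $\lambda$, so they cannot reach $\partial U\subset\{\lambda=0\}$. Therefore $U$ is invariant under $SO(4)$.

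### Step 3. The profile curve

Let $\gamma(\ell)$ be the unit-speed geodesic of $M$ with $\gamma(0)=0$ and $\gamma'(0)=\mathbf e_1$. As long as it stays in $U$, it is fixed by the stabilizer of $\mathbf e_1$. So it has the form $(r(\ell)\mathbf e_1,z(\ell))$. Let $(0,\ell_*)$ be the maximal interval on which $\gamma\in U$ and $r>0$.

On this interval define $t\in(-\infty,T)$ by $dt=d\ell/r$, normalized by $t-\log(\ell/2)\to0$ as $\ell\to0$. Primes now denote $d/dt$. Write
$$r=e^\sigma\sin\theta,\qquad z=e^\sigma\cos\theta,\qquad v=\sigma',\qquad\mu=-v' .$$
Since $\eta\ne0$, we have $\theta'\ne0$. So $\theta$ decreases from $\pi/2$ and stays in $(0,\pi/2)$. The relation $\ell'=r$ becomes
$$v^2+\theta'^2=\sin^2\theta,\qquad\text{so}\qquad\theta'=-\sqrt{\sin^2\theta-v^2}.\tag{20}$$

The metric is $r^2(dt^2+g_{S^3})$. By (4), $P$ acts on functions of $t$ as $r^{-4}(\partial_t^4-4\partial_t^2)$. Since $\log\rho=2\sigma$, the pole equation reads
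$$4\mu-\mu''=\mathcal V',\qquad\text{where }\ \mathcal V(t):=\frac c2\int_{-\infty}^tr^4\,ds .\tag{21}$$

Because $m=4$, we have $r=\ell-\ell^3/6+O_*(\ell^4)$ and $e^\sigma=\ell-\ell^3/24+O_*(\ell^4)$. Hence, as $t\to-\infty$,
$$\sigma-t\to\log2,\qquad v\to1,\qquad e^{-2t}\mu\to2,\qquad e^{-2t}\mu'\to4 .$$
Integrating (21) against $1$, $e^{2t}$ and $e^{-2t}$ gives
$$\mu'=4(1-v)-\mathcal V,\tag{22}$$
$$2\mu-\mu'=\int_{-\infty}^te^{2(s-t)}\mathcal V'(s)\,ds,\tag{23}$$
$$e^{-2t}(2\mu+\mu')=8-\int_{-\infty}^te^{-2s}\mathcal V'(s)\,ds.\tag{24}$$

The unit sphere satisfies the same relations on all of $\mathbb R$, with $c=6$. Marking its quantities by the subscript $0$, we have
$$r_0=\operatorname{sech}t,\qquad v_0=\frac1{1+e^{2t}},\qquad\mu_0=2v_0(1-v_0)=\frac{r_0^2}2,$$
$$3\int_{\mathbb R}r_0^4\,ds=4,\qquad3\int_{\mathbb R}e^{-2s}r_0^4\,ds=8 .$$

**Comparison with the sphere.** We claim:

- (a) If $c>6$, then $r>r_0$, and $v-v_0$ is positive and increasing, on $(-\infty,T)$.
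- (b) If $c<6$, then $r<r_0$ and $\mu>\mu_0$ on every interval $(-\infty,t_1]$ on which $v\ge0$.

Indeed, (23) and (24) give
$$(v-v_0)'=\mu_0-\mu=\frac14\int_{-\infty}^t\sinh\big(2(t-s)\big)\,(c\,r^4-6r_0^4)\,ds .\tag{25}$$
Since $r/r_0\to1$ at $-\infty$, the difference $v-v_0$ has the sign of $c-6$ near $-\infty$.

Let $c>6$, and suppose $v>v_0$ on $(-\infty,t_2)$. Then $\sigma>\sigma_0$ there. Also $\theta\ge\theta_0$ there. Otherwise, on a maximal interval where $\theta<\theta_0$, (20) would give $\theta'>\theta_0'$, while $\theta-\theta_0$ tends to $0$ at the left endpoint. Hence $r>r_0$. By (25), $v-v_0$ is increasing on $(-\infty,t_2)$, so it cannot vanish at $t_2$. This proves (a).

The proof of (b) is the same with the inequalities reversed. The condition $v\ge0$ ensures that $v<v_0$ implies $v^2<v_0^2$.

**The endpoint.** Suppose $T<\infty$. Since $r$ is bounded and $|(\log r)'|=|dr/d\ell|\le1$, we have $\ell_*<\infty$ and $r(T)>0$. So all the functions above are smooth up to $T$, and $\gamma(\ell_*)\in\partial U$. Hence $\eta=0$ there. This means $\theta'(T)=0$, and so $|v(T)|=\sin\theta(T)\in(0,1)$.

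Differentiating the first equation of (20) at $T$ gives $\mu(T)=0$. Differentiating it twice gives $-v\mu'=\theta''\sin\theta\cos\theta-\theta''^2$ at $T$. The right side is at most $\frac14\sin^2\theta\cos^2\theta$. With $K=-\mu'(T)$ and $a=v(T)$, we obtain
$$\mu(T)=0,\qquad aK\le\tfrac14a^2(1-a^2).\tag{26}$$

### Step 4. Both cases allowed by (16) are impossible

**The case $0<c<6$.** We claim that, for some $\varepsilon>0$,
$$e^{-2t}(2\mu+\mu')\ge\varepsilon\quad\text{on }(-\infty,T).\tag{27}$$
On any interval $(-\infty,t)$ where this inequality holds, integration gives $\mu\ge\varepsilon e^{2t}/4$. So (27) contradicts (26) if $T<\infty$. If $T=\infty$, it gives $v\to-\infty$, contradicting (20).

If $v\ge0$ throughout, then (27) follows from (b) and (24), with $\varepsilon=8(1-c/6)$.

Otherwise let $t_1$ be the first zero of $v$, and put $\kappa=r_0(t_1)^4$. By (b), $2\mu(t_1)>r_0(t_1)^2\ge\kappa$. By (b), (22) and $(\log r_0)'\ge-1$,
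$$\mu'(t_1)=4-\mathcal V(t_1)>3\int_{t_1}^\infty r_0^4\,ds\ge\tfrac34\kappa .$$
For $t>t_1$, as long as $\mu$ stays positive we have $v<0$. Then $r=e^\sigma\sin\theta$ decreases, and so $\mathcal V'\le3\kappa$. By (24),
$$e^{-2t}(2\mu+\mu')\ge e^{-2t_1}\kappa\big(\tfrac74-\tfrac32\big)=:\varepsilon .$$
The left side is decreasing by (24), so this bound also holds for $t\le t_1$. It implies $\mu\ge\varepsilon e^{2t}/4$, so $\mu$ never reaches zero. This proves (27).

**The case $c>6$.** If $T=\infty$, then (a) bounds $v$ below by a positive constant for large $t$. So $\sigma\to\infty$, contradicting the compactness of $M$. Hence $T<\infty$.

Put $a_0=v_0(T)$. By (a), $0<a_0<a<1$. By (26),
$$K\le\tfrac14a(1-a^2).\tag{28}$$

*Suppose $a<\frac34$.* By (a), $\mathcal V'>\mathcal V_0'$. Compare (23) and (22) at $T$ with the same identities for the sphere. This gives
$$K>(2\mu_0-\mu_0')(T)=8a_0(1-a_0)^2,$$
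$$K>4(a-a_0)-\mu_0'(T)=4(a-a_0)+4a_0(1-a_0)(1-2a_0).$$
If $a_0\ge a/2$, the first inequality gives $K>a_0/2\ge a/4$. If $a_0<a/2$, the second gives $K>2a$. Both contradict (28).

*Suppose $a\ge\frac34$.* By (23), $e^{-2t}\mu$ is strictly decreasing. It vanishes at $T$, so $\mu>0$ before $T$. Thus $v\ge\frac34$ throughout. Since $v\le\sin\theta\le1$, (20) gives
$$(\log r)'=v-\cos\theta\sqrt{1-v^2/\sin^2\theta}\ \ge\ v-(1-v^2)\ \ge\ \tfrac5{16}>\tfrac14 .$$
Hence $(r^4)'\ge r^4$, and so $\mathcal V\le\mathcal V'$. Integrating (23) by parts,
$$K=\mathcal V(T)-2\int_{-\infty}^Te^{2(s-T)}\mathcal V\,ds\ \ge\ \mathcal V(T)-2K .$$
By (22), $\mathcal V(T)=K+4(1-a)$. So $K\ge2(1-a)$, whereas (28) gives $K\le\frac12(1-a)$.

Every case leads to a contradiction. Hence $M$ is a round sphere, and **Theorem B** is proved. $\square$
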